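# Fibrant replacement without functoriality: lax and higher localizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pronk and Warren proved that a pseudofunctorial fibrant replacement computes the localization of a bicategory. They asked for a lax version, and for an analogue of model structures suited to $(\infty,n)$-categories. We extend their theorem in both directions, assuming no functoriality. The lax theorem allows arbitrary adjoints and non-invertible squares, and it has a converse. The $(\infty,n)$-theorem needs no 3-for-2 axiom, and it computes the hom-objects of localizations of model $(\infty,n)$-categories.

## 1. Introduction

### 1.1 Known results

A *system of fibrant objects* on a bicategory $\mathcal C$ consists of a class $W$ of 1-cells, a pseudofunctor $Q$, and a pseudonatural transformation $\eta:1\to Q$ with components in $W$. The class $W$ contains the identities and satisfies 3-for-2. Each $QY$ is *$W$-injective*: 1-cells into it extend, up to isomorphism, along members of $W$. The main theorem of Pronk and Warren [PW] says that the $W$-injective objects form the localization $\mathcal C[W^{-1}]$. In particular, it is locally small if $\mathcal C$ is.

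The strongest related results I know are the following.

* **Bicategories.** Pronk and Scull [PS] weakened Pronk's axioms for fractions [Pr] to obtain small homs. Descotte, Dubuc and Szyld [DDS] constructed the locally small bicategorical localization of a model bicategory, without functorial factorizations. They conjectured informally that model bicategories relate to $(\infty,2)$-categories as model categories do to $(\infty,1)$-categories.
* **$(\infty,1)$-categories.** Resolutions compute mapping spaces in localizations, by Dwyer–Kan [DK], Mazel-Gee [MG] and Cisinski [Ci, Ch. 7].
* **Lax fractions.** Sousa [So] treated order-enriched categories, including Kleisli categories of lax idempotent monads. Manuell and Sousa [MS] gave a calculus for 2-categories. It turns chosen 1-cells into left adjoints *with invertible unit*, and chosen *invertible* squares into Beck–Chevalley squares. They defer the relation with lax idempotent monads to a sequel.
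* **Higher adjoints.** Spans have a universal property of this kind [St, CLL]. Abellán [Ab] adjoins adjoints freely, without Beck–Chevalley relations. Abellán and Blom [AB] describe the algebras of lax idempotent monads on $(\infty,2)$-categories.

### 1.2 The lax theorem

Let $\mathcal C$ be an $(\infty,2)$-category. A *square* is a 2-cell $w'f\Rightarrow gw$, not necessarily invertible. If $w,w'$ have right adjoints, the square is *Beck–Chevalley* (BC) when its mate $fw^R\Rightarrow w'^Rg$ is invertible.

A *marking* $(W,\Sigma)$ consists of a class $W$ of 1-cells, containing the identities and closed under composition, and a class $\Sigma$ of squares with $w,w'\in W$. A functor is *exact* if it sends $W$ to left adjoints and $\Sigma$ to BC squares. A transformation of exact functors is *exact* if its naturality squares at $W$ are BC. The *lax localization* $L:\mathcal C\to\mathcal C[\Sigma]$ is the exact functor inducing, for every $\mathcal D$, an equivalence
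$$\operatorname{Fun}(\mathcal C[\Sigma],\mathcal D)\simeq\operatorname{Fun}^{\rm ex}(\mathcal C,\mathcal D).\tag{1}$$
The right side consists of exact functors, exact transformations and all modifications.

Taking $\mathcal D=\mathrm{Cat}_\infty^{\rm op}$, a presheaf is exact when each restriction $w^*$, for $w\in W$, has a left adjoint $w_!$, and the mates $w_!f^*\to g^*w'_!$ of the squares in $\Sigma$ are invertible. A map of exact presheaves is exact when it commutes with the $w_!$. Call $Z$ *fibrant* if $h_Z=\mathcal C(-,Z)$ is exact. In that case $w_!$ is left Kan extension.

A **lax system of fibrant objects** assigns to each object $Y$ a 1-cell $\eta_Y:Y\to QY$ in $W$ such that:

* **(L1)** $QY$ is fibrant.
* **(L2)** The identity 2-cell exhibits $1_{QY}$ as the left Kan extension of $\eta_Y$ along itself.
* **(L3)** For each $w:A\to B$ in $W$ and $f:A\to Y$, there is a square $\eta_Yf\Rightarrow gw$ in $\Sigma$.

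Here $Q$ is given only on objects. Conditions (L1) and (L2) are modelled on [MW, DLS].

**Theorem A.**

1. *Given a lax system of fibrant objects, $f\mapsto(L\eta_Y)^R\circ Lf$ is an equivalence*
$$\mathcal C(X,QY)\simeq\mathcal C[\Sigma](LX,LY).$$
*Moreover, $\mathcal C[\Sigma]$ is equivalent to the subcategory $\mathrm{Ho}(\mathcal C)\subseteq\mathcal C$ consisting of the objects $QY$, the 1-cells preserving left Kan extensions along $W$, and all 2-cells between them. This is locally small, a bicategory, or a strict 2-category whenever $\mathcal C$ is.*

2. *Let $F:\mathcal C\to\mathcal K$ have a right adjoint $R$, with unit $\eta$ and counit $\varepsilon$. The following are equivalent.*
   * *(a) $F$ is the lax localization at some marking.*
   * *(b) $F$ is the lax localization at a marking for which the $\eta_Y:Y\to RFY$ form a lax system of fibrant objects.*
   * *(c) $F$ is essentially surjective, and each triangle equivalence $1\simeq\varepsilon_{FY}\circ F\eta_Y$ is the unit of an adjunction $F\eta_Y\dashv\varepsilon_{FY}$.*

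Condition (c) says that $F\dashv R$ is a lax idempotent Kleisli adjunction. Thus the axioms capture exactly the lax localizations that have a right adjoint. A filtered version of the theorem gives a universal property of profunctors (Corollary 6).

### 1.3 The theorems in all dimensions

Let $\mathcal C$ be an $(\infty,n)$-category, $n\ge1$, and let $W$ be **any** class of 1-cells. Let $\Theta=\Theta_{n-1}$ be Joyal's category of pasting shapes. For $n=2$ its objects are the ordinals $[m]$.

For $w:A\to B$ and a map of presheaves $p:P\to P'$, write $w\pitchfork p$ if
$$P(B)\longrightarrow P(A)\times_{P'(A)}P'(B)\tag{2}$$
is surjective on $\pi_0\operatorname{Map}(\theta,-)$ for every $\theta\in\Theta$. This applies to 1-cells $p$ through the Yoneda embedding. For $n=2$, *weak lifting* means this condition for $\theta=[0],[1]$ only.

A **resolution** of $Y$ is a semisimplicial object $Y_\bullet$ under $Y$ such that, for all $m\geq0$, the map $Y\to Y_m$ lies in $W$ and
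$$W\pitchfork\bigl(h_{Y_m}\to M_m h_{Y_\bullet}\bigr).$$
Here $M_m$ is the matching object, the limit over the proper faces of the $m$-simplex. It is formed in presheaves, so $\mathcal C$ need not have limits.

**Theorem B.**

1. *If $Y_\bullet$ is a resolution of $Y$, then for every $X$*
$$\operatorname{colim}_m\mathcal C(X,Y_m)\xrightarrow{\ \simeq\ }\mathcal C[W^{-1}](X,Y).$$
*Hence $\mathcal C[W^{-1}]$ is locally small if $\mathcal C$ is and every object has a resolution.*
2. *Every object has a resolution if $\mathcal C$ has finite limits and every 1-cell factors as $pw$ with $w\in W$ and $W\pitchfork p$.*

A *model $(\infty,n)$-category* has finite limits and colimits and three classes of 1-cells, each containing the equivalences: weak equivalences $W$, cofibrations and fibrations. "Trivial" means "in $W$". The axioms are Quillen's:

* $W$ satisfies 3-for-2.
* Cofibrations are closed under composition and pushout, and dually for fibrations.
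* Every 1-cell factors as a cofibration followed by a fibration, and either one may be chosen trivial.
* $i\pitchfork p$ for every cofibration $i$ and fibration $p$, one of which is trivial.

**Theorem C.** *In a model $(\infty,n)$-category, every $Y$ has a resolution $Y_\bullet$ for the trivial cofibrations. Dually, every $X$ has a coresolution $X^\bullet$ for the trivial fibrations. For any such choices,*
$$\operatorname{colim}_{l,m}\mathcal C(X^l,Y_m)\xrightarrow{\ \simeq\ }\mathcal C[W^{-1}](X,Y).$$

**Addendum.** *Let $n=2$ and assume only weak lifting. The comparison functors of Theorems B and C are still essentially surjective and full on homotopy categories. In Theorem C, weak lifting implies full lifting if $\mathcal C$ has tensors or cotensors with $[1]$.*

The model bicategories of [DDS] satisfy weak lifting, so the Addendum recovers their local smallness theorem. For those with tensors or cotensors, Theorem C computes the homs of the entire $(\infty,2)$-localization. This gives the hom-object part of the relation they conjectured. The case $n=1$ is a form of [MG].

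Section 6 derives the theorem of [PW] from each of Theorems A and B. It also shows that simply deleting functoriality from their axioms destroys local smallness. I prove the lax results only for $n=2$, and I do not claim to subsume the axiomatic calculi of [PS, MS].

## 2. Conventions and preliminaries

The category $\mathcal C$ may be large, and presheaves take values in large $(\infty,n-1)$-categories. Classes of cells are closed under equivalence. The dual $\mathcal C^{\rm op}$ reverses only 1-cells. Diagrams in $\mathcal C$ lie in its underlying $\infty$-category. Limits are required to be preserved by every $\mathcal C(A,-)$, and dually for colimits.

Write $\operatorname{ho}$ for the homotopy category. Bicategories are the $(\infty,2)$-categories whose homs are ordinary categories. Applying $\operatorname{ho}$ to the homs of $\mathcal C[W^{-1}]$ gives the bicategorical localization.

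We use these standard facts.

* **(F1)** $(\infty,n)$-categories form a cocomplete, cartesian closed $\infty$-category. Its equivalences are the fully faithful, essentially surjective functors [Re, GH].
* **(F2)** The Yoneda lemma $\operatorname{Hom}(h_Y,P)\simeq P(Y)$ holds. Limits, colimits and invertibility in presheaves are determined pointwise, and $\operatorname{Hom}(-,P)$ sends colimits to limits [Hi].
* **(F3)** The nerve $N$, from $(\infty,n-1)$-categories to presheaves of spaces on $\Theta$, is fully faithful and has a left adjoint [Re].
* **(F4)** Restriction along $[1]\to\mathrm{Adj}$ identifies $\operatorname{Map}(\mathrm{Adj},\mathcal D)$ with the space of left adjoints in $\mathcal D$, where $\mathrm{Adj}$ is the walking adjunction [RV].
* **(F5)** A natural transformation is a left adjoint in a functor $(\infty,2)$-category exactly when its components are left adjoints and its naturality squares are BC. The dual statement also holds. This follows from [Ha, Theorem 4.6].

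The next lemma is standard; compare [CLL, §2].

**Lemma 1.** *The lax localization $L$ exists and is essentially surjective. The presheaf $H_Y=\mathcal C[\Sigma](L-,LY)$ is exact, with $w_!x=x\circ(Lw)^R$. It is free: for every exact presheaf $E$, evaluation at $1\in H_Y(Y)$ is an equivalence*
$$\operatorname{Hom}^{\rm ex}(H_Y,E)\simeq E(Y).$$
*Likewise, for any $n$, the presheaf $H_Y=\mathcal C[W^{-1}](-,Y)$ satisfies $\operatorname{Hom}(H_Y,E)\simeq E(Y)$ whenever $E$ inverts $W$.*

*Proof.* Push out along one copy of $[1]\to\mathrm{Adj}$ for each $w\in W$. Then invert the mate of each square in $\Sigma$, by pushing out along the collapse of the walking 2-cell to $[1]$. The resulting functor $L$ is essentially surjective. By (F4), $\operatorname{Map}(\mathcal C[\Sigma],\mathcal D)$ is the space of exact functors.

Now replace $\mathcal D$ by $\operatorname{Fun}(\mathcal A,\mathcal D)$. By (F5), the two sides of (1) receive the same space of functors from every $\mathcal A$. This proves (1). Freeness follows from (1) and the Yoneda lemma in $\mathcal C[\Sigma]$.

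For $\mathcal C[W^{-1}]$, push out along copies of $[1]\to[0]$ instead, and use that a transformation is invertible exactly when its components are. ∎

## 3. Proof of Theorem A

The comparison map $h_{QY}\to H_Y$ is not visibly exact, so freeness alone does not show that it is invertible. The following lemma lets us compare exact maps with arbitrary ones.

**Lemma 2.** *Let $a,b:H_Y\to E$ be maps to an exact presheaf, with $a$ exact. Every arrow $\nu:a(1)\to b(1)$ is the component at $1$ of a 2-cell $a\Rightarrow b$.*

*Proof.* Form the comma presheaf $G=E^{[1]}\times_E H_Y$. Its objects are triples $(z,x,z\to bx)$. For $w\in W$ put
$$w_!(z,x,z\to bx)=(w_!z,\ w_!x,\ w_!z\to w_!bx\to bw_!x).$$
The space of maps from this triple to $(z',x',z'\to bx')$ is
$$\operatorname{Map}(w_!z,z')\times_{\operatorname{Map}(w_!z,bx')}\operatorname{Map}(w_!x,x').$$
The units of the two adjunctions identify it with
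$$\operatorname{Map}(z,w^*z')\times_{\operatorname{Map}(z,bw^*x')}\operatorname{Map}(x,w^*x').$$
So $w^*$ has a left adjoint on $G$, and both projections $G\to E$ and $G\to H_Y$ commute with it. The projections are jointly conservative, so $G$ is exact.

By freeness, $(a(1),1,\nu)$ determines an exact map $H_Y\to G$. Again by freeness, its projections are $a$ and the identity. Its component in $E^{[1]}$ is the required 2-cell. ∎

We now allow $QY$ to be replaced by a filtered diagram. An *admissible diagram* under $Y$ is a filtered diagram of maps $\eta_k:Y\to Y_k$ in $W$ with the following property: for every transition map $t:Y_k\to Y_l$, the functor $L$ sends the invertible square $\eta_l1_Y\Rightarrow t\eta_k$ to a BC square. A single map in $W$ is an example.

Put $P=\operatorname{colim}_k h_{Y_k}$, with tautological objects $i_k\in P(Y_k)$. Filtered categories are weakly contractible, so the $\eta_k$ define an object $e\in P(Y)$ with $e\simeq\eta_k^*i_k$.

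Let $E$ be exact and let $\alpha:P\to E$ be any map. Call an arrow $x\to\alpha(e)$ in $E(Y)$ *universal* if all its transposes $\eta_{k!}x\to\alpha(i_k)$ are invertible.

**Lemma 3.** *For every $x\in E(Y)$ there is a map $\alpha:P\to E$ with a universal arrow $x\to\alpha(e)$. This pair is unique up to equivalence. Exact maps $E\to E'$ preserve universal arrows.*

*Proof.* Evaluation at $e$ is the limit of the functors $\eta_k^*$:
$$\operatorname{Hom}(P,E)=\lim_k E(Y_k)\longrightarrow\lim_kE(Y)=E(Y).$$
By admissibility, the mates $\eta_{k!}\to t^*\eta_{l!}$ are invertible. By (F5), the adjunctions $\eta_{k!}\dashv\eta_k^*$ form an adjunction of diagrams, and hence induce an adjunction on limits. Universal arrows are precisely the unit arrows of this adjunction, which gives existence and uniqueness. The last assertion follows from the definition. ∎

**Proposition 4.** *Suppose each object $Y$ has an admissible diagram such that:*

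* *(L1′) $P$ is exact;*
* *(L2′) the identity of $e$ is universal for $\alpha=1_P$;*
* *(L3′) for each $w:A\to B$ in $W$ and $f:A\to Y$, some square $\eta_kf\Rightarrow gw$ lies in $\Sigma$.*

*Let $\psi:P\to H_Y$ be the map with a universal arrow $\nu:1\to\psi(e)$. It sends $f:X\to Y_k$ to $(L\eta_k)^RLf$, and it is an equivalence.*

*Proof.* Put $x_k=\eta_{k!}1=(L\eta_k)^R$. Universality gives $\psi(i_k)\simeq x_k$, which is the stated formula. By (L1′) and freeness, there is an exact map $\phi:H_Y\to P$ with $\phi(1)=e$.

*Step 1: $\phi\psi\simeq1_P$.* The arrow $\phi(\nu):e\to\phi\psi(e)$ is universal because $\phi$ is exact. Now use (L2′) and uniqueness in Lemma 3.

*Step 2: there is a 2-cell $u:1\Rightarrow\psi\phi$ that is invertible at every $f^*x_k$.* Lemma 2 gives $u$ with $u_1=\nu$. Let $j:1\to\eta_k^*x_k$ be the unit. By naturality of $u$ along $j$, the arrow $u_{x_k}$ is the transpose of
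$$1\xrightarrow{\ \nu\ }\psi(e)\xrightarrow{\ \psi\phi(j)\ }\eta_k^*\psi\phi(x_k).$$
Since $\phi$ is exact, $\phi(j)$ is the unit $e\to\eta_k^*\eta_{k!}e$. By (L2′), this unit is identified with $e\simeq\eta_k^*i_k$. So $u_{x_k}$ is identified with the transpose $\eta_{k!}1\to\psi(i_k)$ of $\nu$, which is invertible. Therefore $u_{f^*x_k}=f^*u_{x_k}$ is invertible too.

*Step 3: every object of every $H_Y(A)$ is equivalent to some $f^*x_k$.* These objects span a full subpresheaf $H'$. We omit $L$ from the notation. Condition (L3′) gives equivalences
$$fw^R\simeq\eta_k^Rg.\tag{3}$$
Taking $f=w=1_Y$ shows that $1\in H'(Y)$.

Next let $f:A\to Y_k$, and let $w:A\to B$ be in $W$. Applying (3) for the object $Y_k$ gives $fw^R\simeq v^Rg$, with $v:Y_k\to Z$ in $W$. Applying (3) for $Y$, to the maps $1_Y$ and $v\eta_k\in W$, gives $(v\eta_k)^R\simeq\eta_l^Rg'$. Hence
$$w_!(f^*x_k)=\eta_k^Rfw^R\simeq(v\eta_k)^Rg\simeq\eta_l^Rg'g.$$
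So $H'$ is closed under the $w_!$. It is therefore exact, with exact inclusion into $H_Y$. By freeness this inclusion has a section, so $H'=H_Y$.

Steps 2 and 3 give $\psi\phi\simeq1$. ∎

**Proof of A(1).** Proposition 4 for one-object diagrams gives $h_{QY}\simeq H_Y$. By (1) and Yoneda, $\mathcal C[\Sigma]$ is equivalent to the $(\infty,2)$-category of the presheaves $H_Y$ and the exact maps between them. The exact maps $h_{QX}\to h_{QY}$ are the 1-cells $QX\to QY$ that preserve left Kan extensions along $W$. ∎

For a functor $F:\mathcal C\to\mathcal K$, let $W_F$ be the class of 1-cells sent to left adjoints. Let $\Sigma_F$ be the class of squares sent to BC squares.

**Proposition 5.** *Let $F$ be essentially surjective. Suppose each $Y$ has an admissible diagram for $(W_F,\Sigma_F)$ such that each adjunction $F\eta_k\dashv r_k$ has invertible unit, and such that*
$$\chi:\operatorname{colim}_k h_{Y_k}\to\mathcal K(F-,FY),\qquad f\mapsto r_k\circ Ff,$$
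*is an equivalence. Then (L1′)–(L3′) hold, and $F$ is the lax localization at $(W_F,\Sigma_F)$.*

Here $\chi$ is the map given by Lemma 3 for $x=1_{FY}$.

*Proof.* The presheaf $\mathcal K(F-,FY)$ is exact, which gives (L1′). The universal arrow $1\to\chi(e)$ is the unit $1\to r_kF\eta_k$, so it is invertible. Transporting it along $\chi$ gives (L2′).

For (L3′), choose $g:B\to Y_k$ and an equivalence $\gamma:Ff\,(Fw)^R\simeq r_kFg$. Consider
$$r_kF(\eta_kf)\simeq Ff\longrightarrow Ff\,(Fw)^RFw\xrightarrow{\ \gamma Fw\ }r_kF(gw),$$
where the first equivalence is the inverse of the unit. Since $\chi$ is an equivalence and the diagram is filtered, after enlarging $k$ this composite is $r_kF\sigma$ for some $\sigma:\eta_kf\Rightarrow gw$. By the triangle identity for $Fw$, the mate of $F\sigma$ is $\gamma$. Thus $\sigma\in\Sigma_F$.

Finally, $F$ induces an essentially surjective functor $\mathcal C[\Sigma_F]\to\mathcal K$. On homs it gives exact maps $H_Y\to\mathcal K(F-,FY)$ preserving $1$. By Lemma 3, composing such a map with $\psi$ gives $\chi$. Both $\psi$ and $\chi$ are equivalences, so the functor is fully faithful. ∎

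**Proof of A(2).** For (c)⇒(b), apply Proposition 5 to the one-object diagrams $\eta_Y$. The map $\chi$ is then the adjunction equivalence $f\mapsto\varepsilon_{FY}Ff$. The implication (b)⇒(a) is trivial.

Assume (a), so that $F=L$. Fix $Y$ and write $Z=RLY$, $\eta=\eta_Y$ and $\varepsilon=\varepsilon_{LY}$. Postcomposition gives exact maps
$$a=L\eta\circ-:H_Y\to H_Z,\qquad c=\varepsilon\circ-:H_Z\to H_Y.$$
Let $b:H_Y\simeq h_Z\to H_Z$ be transposition followed by $L$. Then
$$cb\simeq1,\qquad b(1)\simeq L\eta=a(1),\qquad b(\varepsilon)\simeq1_{LZ}.$$
Lemma 2 gives $u:a\Rightarrow b$ with $u_1$ invertible. Put $\delta=u_\varepsilon:L\eta\circ\varepsilon\Rightarrow1$.

The whiskering $\delta L\eta$ is $u_{\varepsilon L\eta}\simeq u_1$, so it is invertible. The 2-cell $cu:ca\Rightarrow cb\simeq1$ goes between exact maps and is invertible at $1$. By freeness it is invertible. In particular, its component $\varepsilon\delta$ is invertible.

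An equivalence $1\simeq gf$ is the unit of an adjunction whenever there is a 2-cell $\delta:fg\Rightarrow1$ with $\delta f$ and $g\delta$ invertible; see [AB, §1] for the dual statement. This proves (c). ∎

**Corollary 6.** *The functor from small $\infty$-categories to small $\infty$-categories and profunctors is the lax localization at all functors and all exact squares. The same holds for ordinary categories and set-valued profunctors, even with respect to $(\infty,2)$-categorical targets.*

Here exact squares, in the sense of Guitart [Gu], are the squares that become BC in profunctors.

*Proof.* View profunctors as colimit-preserving functors between the categories $\mathcal P(Y)$ of presheaves of spaces, or of sets. Then $Ff$ is left Kan extension, its right adjoint is restriction, and $\mathcal K(FX,FY)\simeq\operatorname{Fun}(X,\mathcal P(Y))$.

Let $Y_k$ range over the essentially small full subcategories of $\mathcal P(Y)$ containing the representables. The maps $\eta_k$ and the transition maps $t$ are fully faithful, so $F\eta_k$ and $Ft$ have invertible units. The mate of a transition square is a whiskering of the unit of $Ft$. Hence the diagram is admissible.

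By Yoneda, the $k$-th component of $\chi$ is the inclusion $\operatorname{Fun}(X,Y_k)\subseteq\operatorname{Fun}(X,\mathcal P(Y))$. These inclusions are fully faithful, and they are jointly essentially surjective because $X$ is small. Proposition 5 applies. ∎

This marking contains functors that are not fully faithful, and non-invertible squares such as comma squares.

## 4. Proof of Theorem B

We treat full and weak lifting together. For full lifting, let $\mathcal E$ be the class of equivalences. For weak lifting, let $\mathcal E$ be the class of functors that are essentially surjective and full on homotopy categories. These are exactly the functors left orthogonal to all faithful functors of ordinary categories.

In both cases $\mathcal E$ is closed under composition and under colimits of arrows. Also, $f,gf\in\mathcal E$ implies $g\in\mathcal E$.

The first lemma adapts the argument of [Ci, §7.2].

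**Lemma 7.** *Let $Y_\bullet$ be a semisimplicial object under $Y$ with all $Y\to Y_m$ in $W$, and put $P=\operatorname{colim}h_{Y_\bullet}$. If $P(w)\in\mathcal E$ for all $w\in W$, then the comparison $P\to H_Y$ is pointwise in $\mathcal E$.*

*Proof.* The semisimplicial indexing category is weakly contractible. So for every presheaf $E$ inverting $W$,
$$\operatorname{Hom}(P,E)\simeq\lim_mE(Y_m)\simeq E(Y)\simeq\operatorname{Hom}(H_Y,E).$$
Thus $P\to H_Y$ is the initial map from $P$ to a presheaf inverting $W$. This settles the case of full lifting.

For weak lifting, take the smallest family of congruences on the categories $\operatorname{ho}P(A)$ that is preserved by every $f^*$ and reflected by every $w^*$ with $w\in W$. It exists because such families are closed under intersection. Let $\bar P$ be the quotient presheaf.

Each $\bar P(w)$ is essentially surjective and full by hypothesis, and faithful by construction. Any map from $\operatorname{ho}P$ to a $W$-inverting presheaf of ordinary categories factors uniquely through $\bar P$, since its kernel is such a family. So $\bar P$ and $\operatorname{ho}H_Y$ have the same universal property and are equivalent. The quotient map is essentially surjective and full. ∎

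Call a map of semisimplicial spaces *acyclic* if it has the right lifting property, in the $\infty$-categorical sense, against all $\partial\Delta^m\to\Delta^m$. Acyclic maps are closed under pullback and composition.

**Lemma 8.** *If $U\to1$ is acyclic, then $\operatorname{colim}U$ is contractible.*

*Proof.* Model $U$ by a Reedy fibrant semisimplicial Kan complex. Its matching maps are Kan fibrations that are surjective on components, hence surjective in every simplicial degree $q$. So each semisimplicial set $U_{\bullet,q}$ is nonempty and has fillers for all simplex boundaries. By induction on skeleta, it is a retract of its cone, and so is contractible. Now exchange the two colimits. ∎

**Lemma 9.** *If $Y_\bullet$ is a resolution and $P=\operatorname{colim}h_{Y_\bullet}$, then $P(w)\in\mathcal E$ for every $w:A\to B$ in $W$.*

*Proof.* Let $J$ be the full subcategory of objects under $Y$ whose structure map lies in $W$. Call a map of functors $J\to\mathrm{Spaces}$ acyclic if its value on $Y_\bullet$ is. Put $|G|=\operatorname{colim}G(Y_\bullet)$. This operation preserves colimits in $G$.

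Fix a shape $\theta$ for which lifting is assumed, and set
$$G_B(Z)=\operatorname{Map}(\theta,\mathcal C(B,Z)),\qquad G_A(Z)=\operatorname{Map}(\theta,\mathcal C(A,Z)).$$
The definition of a resolution says that $G_B\to G_A$ is acyclic.

In particular, for $Z\in J$, take $\theta$ to be a point and use the structure map $Y\to Z$. This shows that $\operatorname{Map}(Z,-)\to\operatorname{Map}(Y,-)$ is acyclic. Its fibre over the tautological point is $J(Z,-)$. Hence $J(Z,-)\to1$ is acyclic.

For any map $J(Z,-)\to G_A$, both $J(Z,-)$ and $G_B\times_{G_A}J(Z,-)$ are therefore acyclic over $1$. By Lemma 8,
$$|G_B\times_{G_A}J(Z,-)|\longrightarrow|J(Z,-)|$$
is a map between contractible spaces. Write $G_A$ as a colimit of corepresentable functors. Pullback preserves colimits of space-valued functors, so $|G_B|\to|G_A|$ is an equivalence.

We have shown that
$$\operatorname{colim}_mN\mathcal C(B,Y_m)\longrightarrow\operatorname{colim}_mN\mathcal C(A,Y_m)\tag{4}$$
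is an equivalence at $\theta$. By (F3), $P(w)$ is the image of (4) under the left adjoint of $N$. With full lifting it is therefore an equivalence.

With weak lifting, (4) is an equivalence in degrees $0$ and $1$. The nerve of a faithful functor is relatively 1-coskeletal: a lift of the vertices and edges of a simplex extends uniquely to the simplex. So (4) is left orthogonal to every such nerve, and $P(w)\in\mathcal E$. ∎

Lemmas 7 and 9 prove B(1) and its version for weak lifting.

For B(2), suppose $Y_\bullet$ has been constructed in degrees below $m$. Its matching object $M_m$ is a finite limit in $\mathcal C$ and receives a map from $Y$. Extending the diagram to degree $m$ amounts to choosing a factorization $Y\to Y_m\to M_m$ [Lu, §A.2.9]. Use the factorization supplied by the hypothesis. ∎

## 5. Proof of Theorem C and the Addendum

Let $W_c$ and $W_f$ be the trivial cofibrations and trivial fibrations. Resolutions and coresolutions exist by B(2) and its dual. Put $\mathcal C'=\mathcal C[W_f^{-1}]$. Every weak equivalence is a composite of a map in $W_c$ and a map in $W_f$, so $\mathcal C[W^{-1}]=\mathcal C'[W_c^{-1}]$.

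Set
$$P=\operatorname{colim}_m\mathcal C(-,Y_m),\qquad P'=\operatorname{colim}_m\mathcal C'(-,Y_m).$$
For a coresolution $A^\bullet$ of $A$, apply the dual of B(1) to each $Y_m$ and take the colimit. This shows that
$$c_A:\operatorname{colim}_lP(A^l)\longrightarrow\operatorname{colim}_lP'(A^l)\simeq P'(A)$$
lies in $\mathcal E$. It is natural in maps of augmented coresolutions.

Let $w:A\to B$ lie in $W_c$. We show that $P'(w)\in\mathcal E$. Construct $A^\bullet$ using the factorization axiom, so that its latching maps $\Lambda^lA\to A^l$ are cofibrations. Construct $A^\bullet\to B^\bullet$ over $w$ inductively, by factoring
$$A^l\sqcup_{\Lambda^lA}\Lambda^lB\xrightarrow{\ j_l\ }B^l\longrightarrow B$$
as a cofibration followed by a trivial fibration. The map $\Lambda^lB\to B^l$ is then a cofibration, so $B^\bullet$ is a coresolution.

Attach the faces of the $l$-simplex one at a time, in order of dimension. This exhibits $A^l\to B^l$ as a finite composite of pushouts of $j_0,\dots,j_l$. It is thus a cofibration, and it is trivial by 3-for-2. By Lemma 9, each $P(B^l)\to P(A^l)$ lies in $\mathcal E$, and so does their colimit $s$. Since
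$$P'(w)\circ c_B\simeq c_A\circ s,$$
we conclude that $P'(w)\in\mathcal E$.

Lemma 7, applied in $\mathcal C'$, shows that $P'(X)\to\mathcal C[W^{-1}](X,Y)$ lies in $\mathcal E$. Composing with $c_X$ proves Theorem C and its version for weak lifting.

It remains to upgrade weak lifting when cotensors with $[1]$ exist. Let $\mathcal R$ be the class of maps with $[0]$-lifting against $W_c$. Factor $p\in\mathcal R$ as a trivial cofibration followed by a fibration. Lifting exhibits $p$ as a retract of that fibration. So $p$ has $[1]$-lifting, which means that $p^{[1]}\in\mathcal R$.

By iteration, $p$ has lifting for every cube $[1]^m$. Since $[m]$ is a retract of $[1]^m$, it has full lifting. The same argument applies to cofibrations and trivial fibrations. The case of tensors is dual. ∎

## 6. The Pronk–Warren theorem, and two counterexamples

**The original theorem.** Let $(W,Q,\eta)$ satisfy the Pronk–Warren axioms, in an $(\infty,n)$-category. As in [PW], a map in $W$ between $W$-injective objects is an equivalence. Indeed, it has a left inverse, which lies in $W$ and so has a left inverse itself.

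Hence $Q$ inverts $W$, and $\eta_Z$ is an equivalence for every $W$-injective $Z$. The composite
$$\mathcal C(-,Z)\to\mathcal C(Q-,QZ)\to\mathcal C(-,QZ)$$
is composition with $\eta_Z$. So $h_Z$ is a retract of a presheaf inverting $W$, and it therefore inverts $W$.

For a map between presheaves inverting $W$, the map (2) is an equivalence. Thus the constant diagram at $QY$ is a resolution. Theorem B gives $\mathcal C[W^{-1}](X,Y)\simeq\mathcal C(X,QY)$, so the $W$-injective objects form the localization. This is the theorem of [PW], now for every $n$.

For $n=2$ it also follows from Theorem A. Let $\Sigma$ consist of all invertible squares with $w,w'\in W$. The unit and counit of each $w$ occur among the mates of these squares, so $\mathcal C[\Sigma]=\mathcal C[W^{-1}]$. Conditions (L1) and (L2) hold because $h_{QY}$ inverts $W$, and (L3) follows from injectivity.

**Example 10: functoriality cannot simply be deleted.** Let $I$ be a large set. Let $\mathcal C$ have an object $Z$ with endomorphism group $\mathbb Z$. For each $i\in I$, add an object with exactly one map to $Z$, and no other non-identity maps. Let $W$ consist of all maps.

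Then $\mathcal C$ is locally small, $W$ satisfies 3-for-2, and every object has a map in $W$ to the $W$-injective object $Z$. The localization is the classifying space of $\mathcal C$, which is the join $I*S^1$. This is a wedge of a large set of 2-spheres.

In the bicategorical localization, $\operatorname{Aut}(1_Z)=\pi_2(I*S^1)$ is therefore not small. So the first term of a resolution does not suffice.

**Example 11: lifting of non-invertible cells is needed.** Take the poset with $A_i<X<Y$ for $i\in I$. Make it a 2-category by giving each arrow $A_i\to Y$ a free endomorphism $\alpha_i$. Let $W$ consist of the identities and the arrows $A_i\to X$.

The underlying category has a Pronk–Warren system, with $QA_i=QX=X$ and $QY=Y$. So the constant diagrams satisfy the conditions for a resolution with $\theta=[0]$.

In the localization, each $\alpha_i$ induces an endomorphism of $X\to Y$. These are pairwise distinct. To see this, consider the 2-category with a single non-identity 1-cell $X\to Y$, whose endomorphism monoid is free on $I$. The assignment $A_i\mapsto X$, $\alpha_i\mapsto i$ defines a 2-functor to it that inverts $W$. Thus this localization is not locally small either.

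## References

* [Ab] F. Abellán, *Free bifibrations of (∞,2)-categories, 2-simplicial objects and the walking adjunction*, arXiv:2609.17282.
* [AB] F. Abellán, T. Blom, *Lax-idempotent monads in homotopy theory*, arXiv:2610.41904.
* [Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge, 2019.
* [CLL] B. Cnossen, T. Lenz, S. Linskens, *Universality of span 2-categories and the construction of 6-functor formalisms*, arXiv:2505.19192.
* [DDS] M. E. Descotte, E. J. Dubuc, M. Szyld, *Model bicategories and their homotopy bicategories*, Adv. Math. 404 (2022).
* [DK] W. Dwyer, D. Kan, *Function complexes in homotopical algebra*, Topology 19 (1980).
* [DLS] I. Di Liberti, G. Lobbia, L. Sousa, *KZ-pseudomonads and Kan injectivity*, Theory Appl. Categ. 40 (2024).
* [GH] D. Gepner, R. Haugseng, *Enriched ∞-categories via non-symmetric ∞-operads*, Adv. Math. 279 (2015).
* [Gu] R. Guitart, *Relations et carrés exacts*, Ann. Sci. Math. Québec 4 (1980).
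* [Ha] R. Haugseng, *On lax transformations, adjunctions, and monads in (∞,2)-categories*, arXiv:2002.01037.
* [Hi] V. Hinich, *Yoneda lemma for enriched ∞-categories*, Adv. Math. 367 (2020).
* [Lu] J. Lurie, *Higher Topos Theory*, Princeton, 2009.
* [MG] A. Mazel-Gee, *Model ∞-categories III: the fundamental theorem*, arXiv:1510.04777.
* [MS] G. Manuell, L. Sousa, *Bicategories of lax fractions*, arXiv:2507.12044.
* [MW] F. Marmolejo, R. J. Wood, *Kan extensions and lax idempotent pseudomonads*, Theory Appl. Categ. 26 (2012).
* [Pr] D. Pronk, *Étendues and stacks as bicategories of fractions*, Compositio Math. 102 (1996).
* [PS] D. Pronk, L. Scull, *Bicategories of fractions revisited: towards small homs and canonical 2-cells*, arXiv:1908.01215.
* [PW] D. Pronk, M. Warren, *Bicategorical fibration structures and stacks*, Theory Appl. Categ. 29 (2014), 836–873.
* [Re] C. Rezk, *A cartesian presentation of weak n-categories*, Geom. Topol. 14 (2010).
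* [RV] E. Riehl, D. Verity, *Homotopy coherent adjunctions and the formal theory of monads*, Adv. Math. 286 (2016).
* [So] L. Sousa, *A calculus of lax fractions*, J. Pure Appl. Algebra 221 (2017).
* [St] G. Stefanich, *Higher sheaf theory I: Correspondences*, arXiv:2011.03027.
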